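\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\II}{\mathbb{II}}
\newcommand{\m}{\mathfrak m}
\newcommand{\mby}{\mathfrak m_{BY}}
\newcommand{\mwy}{\mathfrak m_{WY}}
\newcommand{\Ewy}{E_{WY}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
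\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Local and global minimality of Wang-Yau energy]{From local to global minimality of Wang-Yau quasi-local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sphere of positive Gaussian curvature, of any shape, in a time-symmetric slice, and suppose its mean curvature is $C^0$ close to that of its Euclidean embedding. We prove that its Wang-Yau mass equals its Brown-York mass if and only if the second variation of the Wang-Yau energy at the zero time function is nonnegative. In particular, the local minima found by Miao and Tam on small geodesic spheres are global minima, also in vacuum. We give a sufficient condition for global minimality that involves no closeness, and apply it to large convex surfaces of arbitrary shape in asymptotically flat $3$-manifolds of positive mass. Within the axially symmetric class, we prove the equivalence for every positive mean curvature.
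\end{abstract}

\maketitle

\section{Introduction}

The quasi-local mass of Wang and Yau \cite{WY1,WY2} is defined by a minimization, which we recall in the time-symmetric case. Let $\Sigma$ be a $2$-sphere bounding a compact time-symmetric hypersurface $\Omega$ in a spacetime with the dominant energy condition. Assume that its metric $\gamma$ has positive Gaussian curvature and that its mean curvature $H$ in $\Omega$ is positive. Let $\cC(\gamma)$ be the set of smooth functions $\tau$ for which $\gamma+d\tau^2$ has positive Gaussian curvature. For $\tau\in\cC(\gamma)$, the quasi-local energy is given by
\begin{equation}\label{eq-E}
8\pi\Ewy(\Sigma,\tau)=\cM(\gamma+d\tau^2)-\min_{\vartheta}\int_\Sigma\left(H\sqrt{1+|\nabla\tau|^2}\cosh\vartheta+\vartheta\Delta\tau\right).
\end{equation}
Here $\vartheta$ ranges over functions on $\Sigma$, and $\cM(\cdot)$ is the total mean curvature of the isometric embedding of a metric in $\R^3$. The mass $\mwy(\Sigma)$ is the infimum of $\Ewy(\Sigma,\cdot)$ over the admissible functions. These form a subset of $\cC(\gamma)$ which contains every $\tau$ that is small in $C^{3,\alpha}$ \cite[Definition 5.1 and Remark 1.1]{WY2}.

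Let $H_0$ and $\II_0$ be the mean curvature and the second fundamental form of $(\Sigma,\gamma)$ in $\R^3$. The function $\tau=0$ is a critical point of the energy, and its value is the Brown-York mass \cite{BY}
$$\mby(\Sigma)=\frac1{8\pi}\int_\Sigma(H_0-H).$$
Miao, Tam and Xie \cite{MTX} showed that the second variation of $8\pi\Ewy$ there is
$$
F_{\gamma,H}(\eta)=\int_\Sigma\left[\frac{(\Delta\eta)^2}{H}+(H_0-H)|\nabla\eta|^2-\II_0(\nabla\eta,\nabla\eta)\right],
$$
and that $\tau=0$ is a strict local minimum if $H\le H_0$ and $H\not\equiv H_0$. Miao and Tam \cite{MT} proved strict local minimality on large nearly round surfaces and on small geodesic spheres, where $H_0-H$ is small but may change sign. They also found functions $H$ arbitrarily close to $H_0$ for which $F_{\gamma,H}$ takes negative values. As for global statements, \cite{MTX0} treats linear functions $\tau$, and Chen, Wang and Yau \cite{CWY} treat axially symmetric $\gamma$ and $\tau$ under the condition $H<H_0$.

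Our main result is that, near the data of any convex surface in $\R^3$, the second variation decides the global problem.

\begin{thm}\label{thm-main}
Let $\gamma_0$ be a metric of positive Gaussian curvature on $\Sigma$ and let $0<\alpha<1$. There is $\delta>0$ such that, if
\begin{equation}\label{eq-close}
\|\gamma-\gamma_0\|_{C^{2,\alpha}}\le\delta\quad\text{and}\quad\sup_\Sigma|H-H_0|\le\delta,
\end{equation}
then the following are equivalent:
\begin{enumerate}
\item[(i)] $F_{\gamma,H}(\eta)\ge0$ for all $\eta\in W^{2,2}(\Sigma)$;
\item[(ii)] $\Ewy(\Sigma,\tau)\ge\mby(\Sigma)$ for all $\tau\in\cC(\gamma)$;
\item[(iii)] $\mwy(\Sigma)=\mby(\Sigma)$.
\end{enumerate}
If they hold and $H\not\equiv H_0$, then equality in {\rm(ii)} occurs only for constant $\tau$.
\end{thm}

The form in (i) may be degenerate, and the function in (ii) need be neither small nor admissible. The equivalence of (i) and (ii) concerns only the pair $(\gamma,H)$ and does not use $\Omega$. It turns \cite[Theorem 1.2]{MT} into a global statement under the same hypothesis.

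\begin{thm}\label{thm-small}
Let $S_r$ be the geodesic sphere of radius $r$ about a point in a $3$-manifold of nonnegative scalar curvature. Suppose $\lim_{r\to0}r^{-5}\mby(S_r)>0$. Then, for small $r$, the constants are the only minimizers of $\Ewy(S_r,\cdot)$ on $\cC(\gamma)$, and $\mwy(S_r)=\mby(S_r)$.
\end{thm}

For large surfaces we obtain an explicit inequality, and roundness is not needed. As in \cite{MT}, asymptotically flat means that $\p^k(g_{ij}-\delta_{ij})=O(|x|^{-q-k})$ for $k\le3$ and some $q>\frac12$, in a chart at infinity. We take the scalar curvature to be integrable.

\begin{thm}\label{thm-large}
Let $(M,g)$ be an asymptotically flat $3$-manifold with ADM mass $\m>0$. Let $\Sigma_r=r\Sigma_0$, where $\Sigma_0$ is any closed surface of positive Gaussian curvature in $\R^3$ enclosing the origin of the chart. For large $r$ and all $\tau\in\cC(\gamma)$,
$$
\Ewy(\Sigma_r,\tau)\ge\mby(\Sigma_r)+\frac{\m-o(1)}{|\Sigma_r|}\int_{\Sigma_r}\left(\sqrt{1+|\nabla\tau|^2}-1\right),
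$$
where $o(1)$ does not depend on $\tau$. In particular $\mwy(\Sigma_r)=\mby(\Sigma_r)$. The same holds for the nearly round surfaces of \cite[Theorem 4.1]{MT}.
\end{thm}

We have not been able to decide whether the bound on $H-H_0$ can be removed from Theorem \ref{thm-main}. It can be removed within the axially symmetric class.

\begin{thm}\label{thm-axial}
Suppose $\gamma$ and $H>0$ are axially symmetric. Then $\Ewy(\Sigma,\tau)\ge\mby(\Sigma)$ for all axially symmetric $\tau\in\cC(\gamma)$ if and only if $F_{\gamma,H}(\eta)\ge0$ for all axially symmetric $\eta$.
\end{thm}

The difficulty in the global problem is to bound $\cM(\gamma+d\tau^2)$ from below when $\tau$ is large. The method of \cite{WY2} uses Jang's equation and requires a generalized mean curvature to be positive, which we cannot assume. We instead extend $\tau$ harmonically to the convex body bounded by $(\Sigma,\gamma)$ and rescale the Euclidean metric beneath its graph. The resulting bound is exact to second order at every linear function, and this is what allows us to reach the borderline case $F_{\gamma,H}\ge0$.

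Section \ref{sec-prelim} fixes notation and records the identities we use. The lower bound is proved in Section \ref{sec-lower}. Section \ref{sec-large} derives from it an eigenvalue condition for global minimality, and then Theorem \ref{thm-large}. Theorems \ref{thm-main} and \ref{thm-small} are proved in Section \ref{sec-main}, and Theorem \ref{thm-axial} in Section \ref{sec-axial}. A curvature computation and an existence lemma are left to the Appendix.

\section{Preliminaries}\label{sec-prelim}

The metric $\gamma$ and the function $H$ are assumed smooth. We identify $(\Sigma,\gamma)$ with the boundary of a compact convex body $U\subset\R^3$ with outward unit normal $\nu$. By \cite[p.~353]{Nirenberg}, a small $C^{2,\alpha}$ change of the metric changes the embedding by a comparable amount in $C^{2,\alpha}$. We write $g_E$ and $D$ for the Euclidean metric and derivative, and $\nabla$, $\Delta$ for the operators of $\gamma$. An omitted volume form is that of $g_E$ or $\gamma$. Put
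$$\rho=H_0-H,\qquad \mu=\int_\Sigma\rho=8\pi\mby(\Sigma),\qquad \ell_a(x)=\la a,x\ra .$$
Let $F=F_{\gamma,H}$, and let $Q$ be its symmetric bilinear form. For a smooth function $\eta$ on $\Sigma$, extended harmonically to $U$, put
$$\vartheta_\eta=-\frac{\Delta\eta}{H},\qquad\sigma_\eta=\p_\nu\eta-\vartheta_\eta .$$

\begin{lemma}\label{lem-Q}
For smooth functions $\eta,\varphi$ on $\Sigma$, extended harmonically,
\begin{align}
Q(\eta,\varphi)&=\int_U\la D^2\eta,D^2\varphi\ra+\int_\Sigma\left(\rho\la D\eta,D\varphi\ra+H\sigma_\eta\sigma_\varphi\right),\label{eq-Q}\\
Q(\ell_a,\varphi)&=\int_\Sigma\rho\left(\la a,\nu\ra\vartheta_\varphi+\la a,\nabla\varphi\ra\right).\label{eq-Qlin}
\end{align}
\end{lemma}

\begin{proof}
Reilly's formula \cite{Reilly} reads
$$\int_U|D^2\eta|^2=-\int_\Sigma\left[2\p_\nu\eta\,\Delta\eta+H_0(\p_\nu\eta)^2+\II_0(\nabla\eta,\nabla\eta)\right].$$
Adding $\int_\Sigma(\rho|D\eta|^2+H\sigma_\eta^2)$ gives $F(\eta)$, and \eqref{eq-Q} follows by polarization. Since $H\sigma_{\ell_a}=-\rho\la a,\nu\ra$, \eqref{eq-Qlin} is a special case.
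\end{proof}

We write $f$ for the harmonic extension of $\tau$, and $w=\sqrt{1+|\nabla\tau|^2}$. Since $D^2f$ is trace free,
\begin{equation}\label{eq-kato}
|D^2f(Df)|^2\le\tfrac23|D^2f|^2|Df|^2 .
\end{equation}
For a constant $c>0$, the Gaussian curvature of $c^2\gamma+d\tau^2$ has the sign of $K_\gamma+\det\nabla^2\tau/(c^2+|\nabla\tau|^2)$. Hence
\begin{equation}\label{eq-Kpos}
K(c^2\gamma+d\tau^2)>0\quad\text{if }\tau\in\cC(\gamma)\text{ and }c\ge1 .
\end{equation}

Given a positive Lipschitz function $\omega$ on $U$, let $W=\sqrt{\omega^2+|Df|^2}$, define $\theta$ on $\Sigma$ by $\tanh\theta=\p_\nu f/W$, and set
$$
\cJ(\omega)=\int_U\frac{|D^2f|^2+2|D\omega|^2}{2W}+\int_\Sigma\left(H_0W+\theta\Delta\tau\right).
$$

\begin{lemma}\label{lem-J}
Suppose $\omega$ is smooth. Let $\hat R$ be the scalar curvature of $\hat g=\omega^2g_E+df^2$, and let $\hat\gamma$ and $\hat H$ be the metric and the mean curvature of $\Sigma$ in $\hat g$. Then
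$$\frac12\int_U\hat R\,dv_{\hat g}+\int_\Sigma\hat H\,dv_{\hat\gamma}=\cJ(\omega).$$
\end{lemma}

The proof is in the Appendix. The boundary term is that of \cite{WY2}. The formal limit $\omega\to0$ is Stern's identity \cite{Stern}, in the form with boundary used in \cite{AKY}.

We also need the theorem of Shi and Tam for a manifold with a corner.

\begin{thm}[\cite{ST,Miao}]\label{thm-ST}
Let a $3$-ball carry a metric which is smooth up to an interior sphere from both sides and has nonnegative scalar curvature on both sides. Suppose the two sides induce the same metric and the same mean curvature on that sphere. If the boundary metric $\hat\gamma$ has positive Gaussian curvature and the boundary mean curvature $\hat H$ is positive, then $\int\hat H\,dv_{\hat\gamma}\le\cM(\hat\gamma)$.
\end{thm}

Indeed, \cite{ST} provides a scalar flat, asymptotically flat extension with boundary data $(\hat\gamma,\hat H)$ and mass at most $\frac1{8\pi}(\cM(\hat\gamma)-\int\hat H\,dv_{\hat\gamma})$. This mass is nonnegative by the positive mass theorem with corners \cite{Miao}.

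\section{A lower bound for the reference term}\label{sec-lower}

\begin{prop}\label{prop-lower}
If $\tau\in\cC(\gamma)$, then
$$\cM(\gamma+d\tau^2)\ge\inf\{\cJ(\omega)\ |\ \omega\text{ is Lipschitz and }\omega\ge1\text{ on }U\}.$$
\end{prop}

We shall choose $\omega$ so that $\hat g$ is almost scalar flat. To obtain a mean convex boundary we attach a collar, which is an elliptic substitute for the quasi-spherical extensions of \cite{Bartnik93,ST}.

Given $p,S>0$, let $\tilde U$ be $U$ with the collar $\Sigma\times[0,S]$ attached along $\Sigma\times\{0\}$. For a continuous function $v$ on $\tilde U$ that is smooth on each of the two closed pieces, put
$$
\gamma_v=e^{2v}\gamma+d\tau^2,\qquad
g_v=\begin{cases}e^{2v}g_E+df^2&\text{on }U,\\ e^{2pv}ds^2+\gamma_v&\text{on the collar}.\end{cases}
$$
Define $\cR(v)$ by $\frac12R(g_v)\,dv_{g_v}=\cR(v)\,dx$, where $dx$ is the Euclidean measure on $U$ and the product measure on the collar. Let $H^-(v)$ and $H^+(v)$ be the mean curvatures of $\Sigma$ in $U$ and in the collar, both for the normal pointing out of $U$.

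Let $m$ be a smooth function on $U$, and set $m=0$ on the collar. We call $v$ a \emph{subsolution} if
$$\cR(v)\le m\ \text{ on both pieces},\qquad H^-(v)\le H^+(v).$$
Supersolutions and solutions are defined with $\ge$ and $=$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-exist}
Let $\underline v\le\overline v$ be a subsolution and a supersolution, and let $c$ be a constant with $\underline v\le c\le\overline v$ on $\p\tilde U$. Then there is a solution $v$ with $\underline v\le v\le\overline v$ and $v=c$ on $\p\tilde U$. The same is true for the equation $\cR(v)=m$ on $U$ alone.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
If $\tau$ is constant, take $\omega=1$. Otherwise fix $\e>0$.

\emph{Step 1: the choice of $m$.} For $c>0$, \eqref{eq-kato} shows that the Euclidean Laplacian of $\sqrt{c+|Df|^2}$ is at least $\frac13|D^2f|^2/\sqrt{c+|Df|^2}$. Integrating and letting $c\to0$, we get
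\begin{equation}\label{eq-L1}
|D^2f|^2/|Df|\in L^1(U).
\end{equation}
The critical values of $f$ and of $\tau$ form a compact null set $T\subset\R$. For $t\notin T$, the level set $\{f=t\}$ is a compact surface transversal to $\Sigma$. By the maximum principle it has no closed component. Let $K_t$ and $\Delta_t$ be its Gaussian curvature and Laplacian, and solve $\Delta_th=K_t$ with $h=0$ on its boundary. This defines a smooth function $h$ on $U\setminus f^{-1}(T)$. For a smooth $\zeta:\R\to[0,1]$ vanishing near $T$ and for $L\ge0$, put
$$v_L=\zeta(f)h-L .$$
The Gauss equation of the graph of $f$ over $(U,e^{2v_L}g_E)$ gives
$$|\cR(v_L)|\le C\left(1+|D^2f|^2/|Df|\right),$$
with $C$ independent of $L$. Moreover $e^{2L}g_{v_L}$ is the metric of the graph of $e^Lf$ over $g'=e^{2\zeta(f)h}g_E$. Where $Df\ne0$, the Gauss equation shows that its scalar curvature tends, as $L\to\infty$, to twice the Gaussian curvature of the level set in $g'$. Therefore
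$$\cR(v_L)\to|Df|\left(K_t-\zeta(f)\Delta_th\right)=(1-\zeta(f))|Df|K_t\quad\text{a.e.}$$
Note that $|Df||K_t|\le|D^2f|^2/|Df|$ and that $f^{-1}(T)$ is a null set. By \eqref{eq-L1} and dominated convergence, we can choose $\zeta$ and then $L$ so that $v_L\le0$ and $\int_U|\cR(v_L)|<\e$. Fix a smooth $m\ge|\cR(v_L)|$ with $\int_Um<\e$.

\emph{Step 2: barriers in $U$.} Let $\psi\ge0$ vanish on $\Sigma$ and have Euclidean Laplacian $-1$. For small $c>0$, the metric $e^{2c\psi}g_E$ has positive scalar curvature and positive boundary mean curvature. Put $\overline v=N+c\psi$. As $N\to\infty$, $e^{-2N}g_{\overline v}$ converges smoothly to this metric. So we can fix $N>\e$ with
$$\cR(\overline v)\ge m,\qquad H^-(\overline v)>0 .$$
Apply Lemma \ref{lem-exist} on $U$ to $v_L\le\overline v$. We obtain a smooth $\underline v\le\overline v$ with $\cR(\underline v)=m$ in $U$ and $\underline v=0$ on $\Sigma$.

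\emph{Step 3: barriers in the collar.} Suppose $v$ depends only on $s$. Let $dt=e^{pv}ds$, and let a prime denote $d/dt$. The slices have principal curvatures $v'$ and $yv'$, where $y=e^{2v}/(e^{2v}+|\nabla\tau|^2)\in(0,1]$. Hence
\begin{equation}\label{eq-collarR}
\tfrac12R(g_v)=K(\gamma_v)-(1+y)v''-(1+3y-y^2)(v')^2 .
\end{equation}
By \eqref{eq-Kpos}, there are $k_0,k_1>0$ with $k_0\le K(\gamma_v)\le k_1$ for all constants $v\in[0,N]$. Fix $\lambda,\kappa>0$ such that
$$\lambda^2\ge k_1,\qquad\lambda\ge\max_\Sigma H^-(\underline v),\qquad 4\kappa+12\kappa N\le k_0,\qquad4\kappa\e\le\lambda^2 .$$
So far nothing depends on $p$. Extend $\underline v$ to the collar by $\underline v=\lambda t$, $0\le t\le\e/\lambda$. This determines
$$S=\int e^{-p\underline v}\,dt=\frac{1-e^{-p\e}}{p\lambda}.$$
By \eqref{eq-collarR} and $H^+(\underline v)\ge\lambda$, the extended $\underline v$ is a subsolution.

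For $v_1\in[0,\e]$, consider the profile
$$v_1+\kappa t^2,\qquad-\sqrt{(N-v_1)/\kappa}\le t\le\sqrt{(\e-v_1)/\kappa},$$
which falls from $N$ to $v_1$ and then rises to $\e$. By \eqref{eq-collarR} it gives nonnegative scalar curvature. Let $S(v_1)$ be its length in the variable $s$. Its slope is at most $\lambda$, so $S(0)>S$. On the other hand $S(\e)\le e^{-p\e}\sqrt{N/\kappa}<S$ for large $p$. Hence $S(v_1)=S$ for some $v_1\in(0,\e)$. We extend $\overline v$ by this profile. Since $H^+(\overline v)<0$, the result is a supersolution.

Both barriers equal $\e$ at $s=S$. Since $\frac d{ds}e^{-pv}=-pv'$ and $\overline v'\le\lambda=\underline v'$, we have $\underline v\le\overline v$. Lemma \ref{lem-exist} gives a solution $v$ between them. It satisfies $0\le v\le N$ on the collar, and $\p_sv\ge\p_s\overline v>0$ at $s=S$. Thus $\p\tilde U$ has positive mean curvature in $g_v$, and its metric is $e^{2\e}\gamma+d\tau^2$.

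\emph{Step 4: monotonicity in the collar.} Let $A_s$ and $H_s$ be the shape operator and the mean curvature of $\Sigma\times\{s\}$ in $g_v$. Since $R(g_v)=0$ on the collar, the variation of mean curvature and the Gauss equation give
\begin{equation}\label{eq-mono}
\frac d{ds}\int_\Sigma H_s\,dv_{\gamma_v}=\int_\Sigma e^{pv}\left(K(\gamma_v)+\det A_s\right)dv_{\gamma_v}.
\end{equation}
Here $\det A_s\ge0$, because $\p_s\gamma_v$ is a multiple of $\gamma$. For any function $v$ on $\Sigma$, we can write
$$K(\gamma_v)\,dv_{\gamma_v}=\left[-\dv\big(\mathsf a(x,v)\nabla v\big)+\mathsf k(x,v,\nabla v)\right]dv_\gamma ,$$
where $\mathsf a$ is positive definite and $\mathsf k$ is a polynomial of degree at most two in $\nabla v$; see \eqref{eq-structure}. Neither depends on $p$. By \eqref{eq-Kpos}, $\mathsf k(x,v,0)>0$ for $0\le v\le N$. So in this range $\mathsf k\ge-C|\nabla v|^2$ and $\mathsf a\ge c>0$, and
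$$\int_\Sigma e^{pv}K(\gamma_v)\,dv_{\gamma_v}\ge\int_\Sigma e^{pv}(pc-C)|\nabla v|^2 .$$
Hence \eqref{eq-mono} is nonnegative if $p$ was chosen large enough in Step 3.

Lemma \ref{lem-J}, \eqref{eq-mono} and Theorem \ref{thm-ST} now give
$$\cJ(e^v)=\int_Um+\int_\Sigma H^-(v)\,dv_{\gamma_v}\le\e+\cM(e^{2\e}\gamma+d\tau^2).$$
Since $v\ge0$ on $\Sigma$, replacing $e^v$ by $\max\{e^v,1\}$ does not increase $\cJ$. Letting $\e\to0$ completes the proof.
\end{proof}

\section{Large convex surfaces in AF manifolds}\label{sec-large}

We first give a sufficient condition for global minimality that requires no closeness. Let
$$\Lambda=\inf\left\{\int_U|D\varphi|^2+\int_\Sigma(H_0-H)\varphi^2\ \Big|\ \varphi\in W^{1,2}(U),\ \int_\Sigma\varphi^2=1\right\}.$$

\begin{thm}\label{thm-steklov}
If $\Lambda\ge0$, then for every $\tau\in\cC(\gamma)$,
$$\Ewy(\Sigma,\tau)\ge\mby(\Sigma)+\frac{\Lambda}{8\pi}\int_\Sigma\left(\sqrt{1+|\nabla\tau|^2}-1\right).$$
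\end{thm}

\begin{proof}
Use Proposition \ref{prop-lower} and take $\vartheta=\theta$ in \eqref{eq-E}. This bounds $8\pi\Ewy(\Sigma,\tau)-\mu$ from below by the infimum over $\omega\ge1$ of
\begin{equation}\label{eq-stek}
\int_U\frac{|D^2f|^2+2|D\omega|^2}{2W}+\int_\Sigma\left[H_0(W-1)-H(w\cosh\theta-1)\right].
\end{equation}
Let $z=\sqrt{|Df|^2+(\omega-1)^2}$, $W_1=\sqrt{1+z^2}$ and $\varphi=\sqrt{W_1-1}$. Then $W_1\le W\le\sqrt2\,W_1$. On $\Sigma$ we have $w\cosh\theta\le\sqrt{1+|Df|^2}\le W_1$. So the boundary integrand in \eqref{eq-stek} is at least $\rho\varphi^2$. By \eqref{eq-kato},
$$|D\varphi|^2=\frac{W_1+1}{4W_1^2}|Dz|^2\le\frac{\sqrt2}{2W}\left(\frac23|D^2f|^2+|D\omega|^2\right),$$
which is at most the interior integrand. Hence \eqref{eq-stek} is at least $\Lambda\int_\Sigma\varphi^2\ge\Lambda\int_\Sigma(w-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Suppose $\int_\Sigma\varphi^2=1$, and let $\bar\varphi$ and $\bar\rho$ denote averages over $\Sigma$. By the trace and Poincar\'e inequalities,
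$$\left|\int_\Sigma(\rho-\bar\rho)\varphi^2\right|=\left|\int_\Sigma(\rho-\bar\rho)(\varphi^2-\bar\varphi^2)\right|\le C\sup|\rho|\,\|D\varphi\|_{L^2(U)} .$$
Therefore
\begin{equation}\label{eq-Lambda}
\Lambda\ge\mu/|\Sigma|-C\sup|\rho|^2 ,
\end{equation}
with $C$ uniform for $\gamma$ in a $C^{2,\alpha}$ neighborhood of a fixed metric.

Rescale $\Sigma_r=r\Sigma_0$ by $r^{-1}$. Near $\Sigma_0$ the ambient metric becomes $g_E+h$ with $\|h\|_{C^3}=O(r^{-q})$. By Nirenberg's estimate, $\sup|\rho|=O(r^{-q})$. The first variation of $\cM$ is $\frac12\int\la H_0\gamma-\II_0,h\ra$; see \cite{WY2,MST}. At $g_E$, the first variation of $\int H$ is the same expression plus $\frac12\int(d\tr h-\dv h)(\nu)$. Integrate both along the path $g_E+th$, using Nirenberg's estimate again. We get
$$\mu=\frac12\int_{\Sigma_0}(\dv h-d\tr h)(\nu)+O(r^{-2q})=\frac{8\pi\m+o(1)}r,$$
since the ADM mass can be computed along the surfaces $r\Sigma_0$ \cite{Bartnik86}. (This limit of the Brown-York mass is obtained in \cite[Theorem 4.1]{HMT} under slightly different assumptions.) As $2q>1$, \eqref{eq-Lambda} gives $\Lambda|\Sigma|\ge(8\pi\m-o(1))/r$. Apply Theorem \ref{thm-steklov} and scale back.

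For nearly round surfaces, $\mby(\Sigma_r)\to\m$. After rescaling by a factor comparable to $r^{-1}$, the metrics tend to the round one in $C^{2,\alpha}$ and $\sup|\rho|=O(r^{-q})$; see \cite{SWW} and the proof of \cite[Theorem 4.1]{MT}. So the same argument applies.
\end{proof}

\section{The equivalence theorem and small geodesic spheres}\label{sec-main}

Theorem \ref{thm-main} includes pairs for which $\mu$ is comparable to $\sup|\rho|^2$, as on small spheres in vacuum, and pairs for which it is much smaller. The correct size of $\rho$ turns out to be
$$n=\|\rho\|_{W^{-1,2}(\Sigma)} .$$
In this section we assume \eqref{eq-close}. The positive constants $c,C$ depend only on $\gamma_0$ and $\alpha$, and $\delta$ is small in terms of them.

\begin{lemma}\label{lem-mass}
If $F\ge0$, then $n^2\le C\mu$.
\end{lemma}

\begin{proof}
We test $F$ on an infinitesimal conformal deformation of $\Sigma$, that is, a linearized spin transformation in the sense of \cite{KPP}. Let $J=\nu\times$ act on tangent vectors. For functions $u,z$ on $\Sigma$, put
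$$\cI(u,z)=\int_\Sigma\left[\II_0^{-1}(\nabla z-J\nabla u,\nabla z-J\nabla u)-H_0z^2\right].$$
We claim that
\begin{equation}\label{eq-coerc}
\cI(u,z)\ge c\left(\|u\|^2_{W^{1,2}}+\|z\|^2_{W^{1,2}}\right)
\end{equation}
on the space $\mathcal V$ defined by $\int u=0$, $\int H_0z=0$ and $\int H_0z\,\nu=0$. For $u=0$ this is a form of Colesanti's inequality \cite{Colesanti}, and we adapt the proof in \cite{KM}.

Let $u,z$ be smooth, and suppose first that $\int z=0$. Extend $u$ harmonically. Then $Du$ is a curl. After adding a gradient found from a Neumann problem, we get a vector field $\Xi$ on $U$ with $\curl\Xi=Du$, $\dv\Xi=0$ and $\la\Xi,\nu\ra=z$. Let $\Xi^T$ be its tangential part. Integration by parts gives
\begin{align*}
\int_U\left(|D\Xi|^2-|Du|^2\right)&=\int_\Sigma\left[2\la\Xi^T,\nabla z\ra-\II_0(\Xi^T,\Xi^T)-H_0z^2\right],\\
\int_U|Du|^2&=-\int_\Sigma\la\Xi^T,J\nabla u\ra .
\end{align*}
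Add twice the second identity to the first and complete the square. We obtain $\int_U|D\Xi|^2\le\cI(u,z)$. Hence $\|z-\la b,\nu\ra\|_{L^2}^2\le C\cI(u,z)$, where $b$ is the average of $\Xi$.

Now let $(u,z)\in\mathcal V$, and let $\bar z$ be the average of $z$. Then
$$\cI(u,z)=\cI(u,z-\bar z)+\bar z^2\int_\Sigma H_0 ,$$
and $z$ is orthogonal to $\bar z+\la b,\nu\ra$ with respect to the weight $H_0$. So $\int H_0z^2\le C\cI(u,z)$. Since $\int|\nabla z-J\nabla u|^2=\int(|\nabla z|^2+|\nabla u|^2)$, \eqref{eq-coerc} follows.

Let $\bar\rho=\mu/|\Sigma|$, and let $(u,z)$ minimize $\cI+2\int(\rho-\bar\rho)u$ on $\mathcal V$. The pairs $(1,0)$, $(0,1)$ and $(0,\nu_i)$ span a complement of $\mathcal V$, and the linear term vanishes on them. They are $\cI$-orthogonal to $\mathcal V$, because $\II_0^{-1}\nabla\nu_i=\nabla x_i$ and $\Delta x_i=-H_0\nu_i$. So $(u,z)$ is an unconstrained critical point, and it is smooth by ellipticity. With $V=\II_0^{-1}(\nabla z-J\nabla u)$ and $\cI=\cI(u,z)$, we have
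\begin{equation}\label{eq-EL}
\dv V+H_0z=0,\qquad\dv JV=\rho-\bar\rho,\qquad\int_\Sigma\rho u=-\cI .
\end{equation}
In particular $\cI\le C\delta^2$.

Let $X$ be the position vector. The definition of $V$ and the first equation in \eqref{eq-EL} say exactly that the $\R^3$-valued form
$$(1+u)\,dX+(V+z\nu)\times dX$$
is closed. Write it as $dX'$. Using the second equation in \eqref{eq-EL}, we find
\begin{align*}
\Delta X'&=-(H+\bar\rho+H_0u)\nu-H_0V\times\nu,\\
\la dX',dX'\ra&=\left((1+u)^2+|V|^2+z^2\right)\gamma-V\otimes V .
\end{align*}
Substitute these in $F$, and use \eqref{eq-coerc} and $|\mu|+\cI^{1/2}\le C\delta$. This gives
\begin{align*}
0\le\sum_{i=1}^3F(X_i')&=3\mu+\int_\Sigma\left[4\rho u+\II_0(V,V)-H_0z^2\right]+O\big(\delta(\cI+|\mu|)\big)\\
&=3\mu-3\cI+O\big(\delta(\cI+|\mu|)\big).
\end{align*}
Hence $\cI\le2\mu$. Finally, \eqref{eq-EL} gives $n\le C(\mu+\|V\|_{L^2})\le C\sqrt\mu$.
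\end{proof}

Next we minimize $F$ with the linear part fixed. Let
$$\cK=\left\{\xi\in W^{2,2}(\Sigma)\ \Big|\ \int_\Sigma\xi=0,\ \int_\Sigma\xi\nu=0\right\}.$$
This is a complement of the affine functions, and its second condition says that $\int_UD\xi=0$. By \cite[Lemmas 2.1 and 2.3]{MT}, the kernel of $F_{\gamma,H_0}$ consists of the affine functions, and $F_{\gamma,H_0}(\xi)\ge c\int(\Delta\xi)^2$ on their $L^2$ orthogonal complement. It follows that $F_{\gamma,H_0}(\xi)\ge c\|\xi\|^2_{W^{2,2}}$ on $\cK$, and the same holds for $F$ when $\delta$ is small. So for each $a\in\R^3$ there is a unique
\begin{equation}\label{eq-eta}
\eta=\ell_a+\xi,\quad\xi\in\cK,\qquad\text{with }Q(\eta,\varphi)=0\text{ for all }\varphi\in\cK .
\end{equation}
It is smooth and depends linearly on $a$. We extend $\eta$ and $\xi$ harmonically.

\begin{lemma}\label{lem-linear}
Suppose $|a|=1$. Then, for every $\Psi\in W^{1,2}(U)$,
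\begin{gather}
\sup_U|D\xi|+\sup_\Sigma|\sigma_\eta|+\|D^2\xi\|_{L^4(U)}\le C\delta,\label{eq-lin1}\\
\|D\xi\|_{L^2(\Sigma)}+\|\sigma_\eta\|_{L^2(\Sigma)}\le Cn,\label{eq-lin2}\\
\int_U|D^2\xi|^2|D\xi|\le C\delta n^2,\qquad\int_U|D^2\xi|^2|\Psi|\le C\delta n\|\Psi\|_{W^{1,2}(U)}.\label{eq-lin3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi=\vartheta_\eta-\la a,\nu\ra$, so that $\sigma_\eta=\p_\nu\xi-\chi$. Define $\lambda\in\R^3$ by $|U|\la\lambda,b\ra=Q(\eta,\ell_b)$ for all $b$. Since $\nabla\la a,\nu\ra=\II_0\nabla\ell_a$, \eqref{eq-eta} gives
\begin{equation}\label{eq-system}
\begin{split}
\Delta\xi&=\rho\la a,\nu\ra-H\chi,\\
-\Delta\chi&=\dv\left(\rho\nabla\ell_a+(\rho-\II_0)\nabla\xi\right)+\la\lambda,\nu\ra .
\end{split}
\end{equation}
Coercivity and \eqref{eq-Qlin} give $\|\xi\|_{W^{2,2}}+|\lambda|\le C\delta$. Then \eqref{eq-system} yields $\|\chi\|_{W^{1,4}}\le C\delta$, and so
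\begin{equation}\label{eq-sup}
\sup|\chi|+\sup|\Delta\xi|\le C\delta .
\end{equation}
The $W^{2,4}$ estimates on $\Sigma$ and on $U$ now give \eqref{eq-lin1}.

We prove \eqref{eq-lin2} by duality. Let $\varphi\in\cK$ satisfy $Q(\varphi,\psi)=\int\la\nabla\xi,\nabla\psi\ra$ for all $\psi\in\cK$. Then $\|\varphi\|_{W^{2,2}}\le C\|\nabla\xi\|_{L^2}$, and
$$-\Delta\vartheta_\varphi=\dv\left((\rho-\II_0)\nabla\varphi-\nabla\xi\right)+\la\lambda',\nu\ra,\qquad|\lambda'|\le C\|\nabla\xi\|_{L^2}.$$
Hence also $\|\vartheta_\varphi\|_{W^{1,2}}\le C\|\nabla\xi\|_{L^2}$. By \eqref{eq-Qlin},
$$\|\nabla\xi\|_{L^2}^2=Q(\varphi,\xi)=-Q(\varphi,\ell_a)\le Cn\|\nabla\xi\|_{L^2}.$$
Together with Rellich's inequality $\|\p_\nu\xi\|_{L^2}\le C\|\nabla\xi\|_{L^2}$, this bounds $D\xi$ in $L^2(\Sigma)$. Since $\vartheta_\eta$ and $\nabla\eta$ are bounded in $W^{1,2}$, \eqref{eq-Qlin} also gives $|\lambda|\le Cn$. By \eqref{eq-system}, $\|\Delta\chi\|_{W^{-2,2}}\le Cn$ and $|\int H\chi|\le Cn$. So $\|\chi\|_{L^2}\le Cn$, and \eqref{eq-lin2} follows.

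To prove \eqref{eq-lin3}, place the origin at the center of a largest ball in $U$, of radius $r_0$. Write points of $U$ as $x_s=(1-s)x$ with $x\in\Sigma$ and $0\le s\le1$. By convexity, the ball of radius $r_0s$ about $x_s$ lies in $U$. Let $\xi^*(x)$ be the supremum of $|D\xi|$ over the balls of radius $r_0s/2$ about $x_s$, $0<s\le1$. By \eqref{eq-lin1}, $\xi^*\le C_1\delta$ for a constant $C_1$. The $L^2$ norm of the nontangential maximal function of a harmonic function is bounded by a constant times that of its boundary values \cite{Dahlberg}. Hence $\|\xi^*\|_{L^2(\Sigma)}\le Cn$. We claim that
\begin{equation}\label{eq-bloch}
|D^2\xi(x_s)|\le C\xi^*(x)/s,\qquad|D^3\xi(x_s)|\le C\delta/s .
\end{equation}
The first bound is the interior estimate. For the second, let $\xi_1=e^{s^2\Delta}\xi$ on $\Sigma$. By \eqref{eq-sup} and the gradient estimate for the heat semigroup,
$$\sup|\xi-\xi_1|\le C\delta s^2,\qquad\|\Delta\xi_1\|_{C^\alpha}\le C\delta s^{-\alpha}.$$
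By Schauder's estimates, the harmonic extension satisfies $\|\xi_1\|_{C^{2,\alpha}(U)}\le C\delta s^{-\alpha}$. Interior estimates for $\xi_1$ and for $\xi-\xi_1$ then prove the claim.

Let $s_0=\xi^*(x)/(C_1\delta)\le1$. For $s\le s_0$, \eqref{eq-bloch} gives $|D^2\xi(x_s)|\le C\delta(1+\log(s_0/s))$. Using the first bound in \eqref{eq-bloch} for $s\ge s_0$, we conclude that
$$\int_0^1|D^2\xi(x_s)|^2\,ds\le C\delta\,\xi^*(x).$$
Since $|D\xi(x_s)|\le\xi^*(x)$, this proves the first inequality in \eqref{eq-lin3}. It also proves the second on the region $s\le\frac12$, because $\sup_{s\le1/2}|\Psi(x_s)|$ has $L^2(\Sigma)$ norm at most $C\|\Psi\|_{W^{1,2}}$. On the region $s\ge\frac12$, use the pointwise bound $|D^2\xi|^2\le C\delta\xi^*$.
\end{proof}

We can now estimate the energy of an arbitrary time function.

\begin{prop}\label{prop-main}
Suppose $F\ge0$ and $\tau\in\cC(\gamma)$. Let $a$ be the average of $Df$ over $U$, let $\eta$ be given by \eqref{eq-eta}, and put $\Gamma=\sqrt{1+|a|^2}$ and $\zeta=f-\eta$. Then
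$$\Ewy(\Sigma,\tau)-\mby(\Sigma)\ge c\left(\frac{\mu|a|^4}{\Gamma^3}+\int_U\frac{|D\zeta|^2}{\Gamma+|D\zeta|}\right).$$
\end{prop}

\begin{proof}
Put
$$\beta=\frac{|a|}\Gamma,\qquad Y=\frac{D\xi}\Gamma,\qquad B=\frac{D^2\xi}\Gamma,\qquad\sigma=\frac{\sigma_\eta}\Gamma,\qquad G=\mu\Gamma\beta^4 .$$
Write $\|\cdot\|$ for the norm of $W^{1,2}(U)$. Lemmas \ref{lem-mass} and \ref{lem-linear} give $\mu\ge0$ and
\begin{equation}\label{eq-est}
\begin{gathered}
\sup|Y|+\sup|\sigma|+\|B\|_{L^4}\le C\delta\beta,\qquad\int_\Sigma(|Y|^2+\sigma^2)\le C\beta^2\mu,\\
\int_U|B|^2|Y|\le C\delta\beta^3\mu,\qquad\int_U|B|^2|\Psi|\le C\delta\beta^2\sqrt\mu\,\|\Psi\| .
\end{gathered}
\end{equation}

\emph{Step 1: an exact expansion.} Let $\omega\ge1$ be Lipschitz and take $\vartheta=\theta-\sigma$ in \eqref{eq-E}. With $w_\omega=\sqrt{\omega^2+|\nabla\tau|^2}$, we have
$$w\cosh\vartheta\le w_\omega\cosh\vartheta-(w_\omega-w)\le W\cosh\sigma-\p_\nu f\sinh\sigma-\frac{\omega^2-1}{2W}.$$
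By Proposition \ref{prop-lower}, $8\pi\Ewy(\Sigma,\tau)-\mu\ge\inf_\omega\cD(\omega)$, where
\begin{align*}
\cD={}&\int_U\frac{|D^2f|^2+2|D\omega|^2}{2W}+\int_\Sigma H\frac{\omega^2-1}{2W}\\
&+\int_\Sigma\left[\rho(W-1)-HW(\cosh\sigma-1)+H\p_\nu f\sinh\sigma+\sigma\Delta\tau\right].
\end{align*}
We complete the square in the first integral, and introduce the nonnegative quantity
$$\cP=\int_U\frac{|D^2f-WB|^2+2|D\omega|^2}{2W}+\int_\Sigma H\frac{\omega^2-1}{2W}.$$
Since $\int_UD\zeta=0$, the function $\zeta$ lies in $\cK$ up to a constant. So $Q(\eta,\tau)=F(\eta)$, and \eqref{eq-Q} gives
\begin{align*}
\int_U\la B,D^2f\ra+\int_\Sigma\sigma(H\p_\nu f+\Delta\tau)&=\frac1\Gamma\left(F(\eta)-\int_\Sigma\rho\la D\eta,Df\ra\right),\\
\int_U|B|^2+\int_\Sigma H\sigma^2&=\frac1{\Gamma^2}\left(F(\eta)-\int_\Sigma\rho|D\eta|^2\right).
\end{align*}
Therefore
\begin{equation}\label{eq-expand}
\cD=\cP+\frac{F(\eta)}{2\Gamma}+\int_\Sigma\rho\,\Phi_1-\frac12\int_U(W-\Gamma)|B|^2+\int_\Sigma H\Phi_2,
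\end{equation}
where
\begin{align*}
\Phi_1&=W-1-\frac{|D\eta|^2}{2\Gamma}-\frac{\la D\eta,D\zeta\ra}{\Gamma},\\
\Phi_2&=-\tfrac12(W-\Gamma)\sigma^2+\p_\nu f\,(\sinh\sigma-\sigma)-W\left(\cosh\sigma-1-\tfrac12\sigma^2\right).
\end{align*}

\emph{Step 2: the error terms.} Define $\R^4$-valued functions on $U$ by
$$Z=(\omega-1,D\zeta),\qquad\Psi=\frac Z{\sqrt{\Gamma+|Z|}},$$
and let $W_0=\sqrt{1+|D\eta|^2}$. Since $|D\xi|\le C\delta|a|$, we have $|W_0-\Gamma|\le C\beta\Gamma|Y|$. In particular $W_0$ is comparable to $\Gamma$. As $W=|(1,D\eta)+Z|$, we get
\begin{equation}\label{eq-W}
|W-\Gamma|\le C\beta\Gamma|Y|+|Z|,\qquad|Z|\le C\left(\sqrt\Gamma|\Psi|+|\Psi|^2\right).
\end{equation}
It follows that $W\le C(\Gamma+|Z|)$ and $|Df|\le C\beta\Gamma+|Z|$. Hence
$$|\Phi_2|\le C\sigma^2\left(\beta\Gamma(|Y|+|\sigma|)+|Z|\right).$$
By \eqref{eq-est}, \eqref{eq-W} and the Sobolev and trace inequalities,
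\begin{equation}\label{eq-err1}
\int_U|W-\Gamma||B|^2+\int_\Sigma|\Phi_2|\le C\delta\left(G+\sqrt G\,\|\Psi\|+\|\Psi\|^2\right).
\end{equation}

For $\Phi_1$, expand the Euclidean norm of $\R^4$ at $(1,D\eta)$:
$$0\le W-W_0-\frac{\omega-1+\la D\eta,D\zeta\ra}{W_0}\le\min\left\{\frac{|Z|^2}{2W_0},2|Z|\right\}\le C|\Psi|^2 .$$
Since $|D\eta|^2=W_0^2-1$, this gives
$$\Phi_1=\frac{(\Gamma-1)^2-(W_0-\Gamma)^2}{2\Gamma}+\frac{\omega-1}{W_0}+\left(\frac1{W_0}-\frac1\Gamma\right)\la D\eta,D\zeta\ra+O(|\Psi|^2).$$
The second term is at most $C(\omega^2-1)/W$ where $|Z|\le\Gamma$, and at most $C|\Psi|^2$ elsewhere. The third term is bounded in absolute value by
$$C\beta^2|Y||Z|\le C(\beta^2\Gamma|Y|^2+|\Psi|^2).$$
Also $(\Gamma-1)^2/(2\Gamma)\ge\Gamma\beta^4/8$. Using $|\rho|\le\delta$ and \eqref{eq-est}, we obtain
\begin{equation}\label{eq-err2}
\int_\Sigma\rho\,\Phi_1\ge\frac G8-C\delta\left(G+\cP+\|\Psi\|^2\right).
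\end{equation}

\emph{Step 3: $\cP$ controls $\Psi$.} We have
$$D^2\zeta=(D^2f-WB)+(W-\Gamma)B,\qquad|D\Psi|^2\le\frac{C|DZ|^2}{\Gamma+|Z|}.$$
So \eqref{eq-W} and \eqref{eq-est} give
\begin{equation}\label{eq-DPsi}
\|D\Psi\|_{L^2}^2\le C\cP+C\int_U|B|^2\left(\beta^2\Gamma|Y|^2+|\Psi|^2\right)\le C\cP+C\delta^2\left(G+\|\Psi\|^2\right).
\end{equation}
It remains to bound the average $\bar\Psi$ of $\Psi$ over $U$. Write $\Psi=(\Psi_0,\Psi')\in\R\times\R^3$. On $\Sigma$ we have $\Psi_0^2\le C(\omega^2-1)/W$. Hence
$$|\bar\Psi_0|^2\le C\left(\cP+\|D\Psi\|_{L^2}^2\right).$$
Let $k=\sqrt{\Gamma+|Z|}$. Since $\int_Uk\Psi'=\int_UD\zeta=0$, the Poincar\'e inequality gives
$$|\bar\Psi'|\,\|k\|_{L^1}\le C\|k\|_{L^2}\|D\Psi\|_{L^2}.$$
Now $k$ is comparable to $\sqrt\Gamma+|\Psi|$. If $|\bar\Psi|\ge\|D\Psi\|_{L^2}$, both norms of $k$ are therefore comparable to $\sqrt\Gamma+|\bar\Psi|$. Thus $|\bar\Psi'|\le C\|D\Psi\|_{L^2}$, and this is trivially true in the opposite case. Combining these bounds with \eqref{eq-DPsi}, we get
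\begin{equation}\label{eq-Psi}
\|\Psi\|^2\le C(\cP+\delta^2G).
\end{equation}

Since $F(\eta)\ge0$, it follows from \eqref{eq-expand}, \eqref{eq-err1}, \eqref{eq-err2} and \eqref{eq-Psi} that $\cD\ge c(G+\|\Psi\|^2)$ for small $\delta$. Finally $|\Psi|^2\ge|D\zeta|^2/(\Gamma+|D\zeta|)$, and the right side does not depend on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-main} shows that (i) implies (ii). Since $0$ is admissible and admissible functions lie in $\cC(\gamma)$, (ii) implies (iii). If $\eta$ is smooth, then $t\eta$ is admissible for small $t$. So (iii) gives $F(\eta)\ge0$, and (i) follows by density.

Suppose (i) holds and $H\not\equiv H_0$. Then $\mu>0$ by Lemma \ref{lem-mass}. If equality holds in (ii), Proposition \ref{prop-main} gives $a=0$ and $D\zeta=0$. Then $\eta=0$, so $\tau$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
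After rescaling by $r^{-1}$, the metric of $S_r$ tends to the round metric in $C^3$, and $H$ and $H_0$ tend uniformly to $2$. Under the stated hypothesis, \cite[Theorem 5.1]{MT} says that $F_{\gamma,H}\ge0$ for small $r$. Also $H\not\equiv H_0$, since $\mby(S_r)>0$. So Theorem \ref{thm-main} applies.
\end{proof}

\begin{remark}
For the pairs in \cite[Theorem 5.2]{MT}, the sign of the second variation changes when a parameter crosses $\frac1{90}$. By Theorem \ref{thm-main}, this is also the exact threshold for global minimality.
\end{remark}

\section{Surfaces of revolution}\label{sec-axial}

In axial symmetry, a change of variables bounds the energy from below by a quadratic form.

\begin{proof}[Proof of Theorem \ref{thm-axial}]
Necessity follows from the second variation formula. For sufficiency, write $\gamma=ds^2+r(s)^2d\varphi^2$ with $r'=\cos\phi$ and $0\le\phi\le\pi$. Let $p=\tau'$, so that $w=\sqrt{1+p^2}$. Define $\hat\phi\in[0,\pi]$ by $w\cos\hat\phi=\cos\phi$. The metric $\gamma+d\tau^2$ embeds as a surface of revolution, and
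$$\cM(\gamma+d\tau^2)=2\pi\int(r\hat\phi'+w\sin\hat\phi)\,ds=2\pi\int(w\sin\hat\phi-\hat\phi\cos\phi)\,ds .$$

For $(p,\vartheta)\in\R^2$, put $T=w\cosh\vartheta$. Define $P$, $\Theta$ and $b\in(-\frac\pi2,\frac\pi2)$ by
$$(P,\Theta)=\sqrt{\frac2{1+T}}\,(p,\,w\sinh\vartheta),\qquad e^{ib}=\frac{w+\cosh\vartheta-ip\sinh\vartheta}{1+T}.$$
(Up to sign, $b$ is the Wigner angle of two perpendicular boosts.) Then
\begin{equation}\label{eq-change}
\begin{gathered}
T-1=\tfrac12(P^2+\Theta^2),\qquad w\cos b=1+\tfrac12P^2,\\
p\,d\vartheta-P\,d\Theta=d(w\sin b-b).
\end{gathered}
\end{equation}
The first two identities are immediate. Both sides of the third are equal to
$$-\frac{p^2}{(1+T)^2}\left((2+T)\sinh\vartheta\,\frac{dp}w+p\,d\vartheta\right).$$

On $[-\hat\phi,2\pi-\hat\phi]$, the function $t\mapsto w\sin t-t\cos\phi$ has its maximum at $\hat\phi$. Since $\cos b\ge1/w\ge|\cos\hat\phi|$, this interval contains $\phi+b$. Hence
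$$w\sin\hat\phi-\hat\phi\cos\phi\ge\sin\phi-\phi\cos\phi+\tfrac12P^2\sin\phi+(w\sin b-b)\,r' .$$

For fixed $p$, the map $\vartheta\mapsto\Theta$ is a diffeomorphism of $\R$. So a smooth axially symmetric function $\Theta$ on $\Sigma$ determines $\vartheta$ and $P$, and hence, up to a constant, a function $\eta$ with $\eta'=P$. Note that $|\nabla\eta|\le|\nabla\tau|$. Use this $\vartheta$ in \eqref{eq-E}, integrate the last inequality, and integrate by parts using \eqref{eq-change}. Since $H_0-\II_0(\p_s,\p_s)=r^{-1}\sin\phi$, the result is
\begin{equation}\label{eq-axial}
8\pi\Ewy(\Sigma,\tau)-\mu\ge\int_\Sigma\left[\la\nabla\eta,\nabla\Theta\ra-\tfrac12H\Theta^2+\tfrac12(\rho\gamma-\II_0)(\nabla\eta,\nabla\eta)\right].
\end{equation}
The map $\Theta\mapsto\nabla\eta$ is continuous on $L^2$. So \eqref{eq-axial} holds for all axially symmetric $\Theta\in W^{1,2}(\Sigma)$.

Let $e_j$ be the axially symmetric eigenfunctions of $-\Delta e_j=\lambda_jHe_j$, orthonormal with respect to the weight $H$, and write $\eta=\sum c_je_j$. For $k>0$, the map
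$$\Theta\mapsto\sum\min\{\lambda_j,k\}\,c_je_j$$
is continuous on the axially symmetric functions in $L^2$, and its range is bounded in $W^{1,2}$. By Schauder's theorem it has a fixed point. At this point
$$\int_\Sigma\left[2\la\nabla\eta,\nabla\Theta\ra-H\Theta^2\right]\ge\sum\lambda_j\min\{\lambda_j,k\}\,c_j^2 .$$
Split $\eta=\eta_1+\eta_2$ according to whether $\lambda_j\le k$ or $\lambda_j>k$. Twice the right side of \eqref{eq-axial} is then at least
$$F(\eta_1)+k\|\nabla\eta_2\|_{L^2}^2-C\|\nabla\tau\|_{L^2}\|\nabla\eta_2\|_{L^2}\ge-\frac{C^2}{4k}\|\nabla\tau\|_{L^2}^2,$$
where $C$ depends only on $\gamma$ and $H$. Let $k\to\infty$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-J}]
First let $g$ be any metric on $U$, let $\hat g=g+df^2$, and take all derivatives and norms with respect to $g$. Put $W_g=\sqrt{1+|df|^2}$ and
$$V=W_g^{-1}\left(\Hess f(\grad f)-(\Delta_gf)\grad f\right).$$
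The Gauss equation of the graph and Bochner's formula give
\begin{equation}\label{eq-A1}
\tfrac12\hat RW_g=\tfrac12R_gW_g+\frac{|\Hess f|^2-(\Delta_gf)^2}{2W_g}-\dv_gV .
\end{equation}
On $\Sigma$, let $w_g=\sqrt{1+|\nabla\tau|^2}$ and $\p_\nu f=w_g\sinh\theta$, so that $W_g=w_g\cosh\theta$. Then
\begin{align*}
w_g\hat H&=\frac1{\cosh\theta}\left[w_gH_g-\frac{\II_g(\nabla\tau,\nabla\tau)}{w_g}-\sinh\theta\left(\Delta\tau-\frac{\la\nabla\tau,\nabla w_g\ra}{w_g}\right)\right],\\
\la V,\nu\ra&=\frac1{W_g}\Big[\la\nabla\tau,\nabla\p_\nu f\ra-\II_g(\nabla\tau,\nabla\tau)-\p_\nu f\,(\Delta\tau+H_g\p_\nu f)\Big].
\end{align*}
Subtracting, we get
\begin{equation}\label{eq-A2}
w_g\hat H-\la V,\nu\ra=H_gW_g-\la\nabla\tau,\nabla\theta\ra .
\end{equation}

Now take $g=\omega^2g_E$ and $l=\log\omega$, and return to Euclidean notation. Then $W_g=W/\omega$, the function $\theta$ is the one in $\cJ$, and $\int\la\nabla\tau,\nabla\theta\ra$ is conformally invariant. Since $f$ is harmonic for $g_E$,
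\begin{gather*}
\tfrac12R_gW_g\,dv_g=-W\left(2\Delta_{g_E}l+|Dl|^2\right)dx,\\
H_gW_g\,dv_{\omega^2\gamma}=(H_0+2\p_\nu l)W\,dv_\gamma,\\
\frac{|\Hess f|_g^2-(\Delta_gf)^2}{2W_g}\,dv_g=\frac{|D^2f|^2-4D^2f(Df,Dl)+2|Df|^2|Dl|^2}{2W}\,dx .
\end{gather*}
Integrate \eqref{eq-A1} and use \eqref{eq-A2}. Then integrate $W\Delta_{g_E}l$ by parts, using $W\,DW=\omega^2Dl+D^2f(Df)$. The terms containing $\p_\nu l$ and $D^2f(Df,Dl)$ cancel, and what remains is $\cJ(\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-exist}]
On each piece, $g_v$ has the form $G(x,v(x))$ with $\dot G=\p_vG$ positive definite. The coordinate formula for scalar curvature gives
\begin{equation}\label{eq-structure}
\begin{gathered}
\cR(v)=-\p_i\left(a^{ij}(x,v)\p_jv\right)+b(x,v,Dv),\\
a^{ij}=\frac12\left((\tr_G\dot G)G^{ij}-\dot G^{ij}\right)\frac{dv_G}{dx}.
\end{gathered}
\end{equation}
Here $(a^{ij})$ is positive definite, and $b$ is a polynomial of degree at most two in $Dv$. The same formula holds in dimension two.

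The density of $H^\pm(v)\,dv_{\gamma_v}$ is the sum of the conormal derivative $\nu_ia^{ij}\p_jv$, a term linear in the tangential derivatives of $v$, and a function of $(x,v)$. We absorb the tangential term by adding an antisymmetric matrix to $(a^{ij})$, which changes only $b$ in \eqref{eq-structure}. The divergence theorem on $U$ converts the last term into an interior one. So, for Lipschitz $\varphi$ vanishing on $\p\tilde U$,
\begin{equation}\label{eq-weak}
\begin{split}
&\int_{\tilde U}(\cR(v)-m)\varphi\,dx+\int_\Sigma(H^--H^+)\varphi\,dv_{\gamma_v}\\
&\qquad=\int_{\tilde U}\left[\left(a^{ij}(x,v)\p_jv+a^i(x,v)\right)\p_i\varphi+b(x,v,Dv)\varphi\right]dx .
\end{split}
\end{equation}
The new coefficients are smooth on each closed piece. For bounded $v$, the matrix $(a^{ij})$ is uniformly elliptic and $|b|\le C(1+|Dv|^2)$. Thus $\underline v$ and $\overline v$ are weak sub- and supersolutions of an equation in divergence form.

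We use the truncation method of \cite{BMP}. Let $Tv=\max\{\underline v,\min\{v,\overline v\}\}$. Let $b_k$ be $b$ truncated at $\pm k$, where $k$ exceeds the values of $|b|$ at the two barriers. By Schauder's fixed point theorem, there is $v_k\in c+W_0^{1,2}$ with
$$-\p_i\left(a^{ij}(x,Tv_k)\p_jv_k+a^i(x,Tv_k)\right)+b_k(x,Tv_k,DTv_k)=0 .$$
Test this with $(v_k-\overline v)_+$ and subtract the inequality for $\overline v$. This gives $v_k\le\overline v$, and likewise $v_k\ge\underline v$. Hence $Tv_k=v_k$.

Testing with $(v_k-c)e^{L(v_k-c)^2}$, for large $L$, bounds $v_k$ in $W^{1,2}$. The $v_k$ are also uniformly H\"older continuous \cite[Chapter 4, Theorem 1.1]{LU}. So a subsequence converges, uniformly and weakly in $W^{1,2}$, to some $v$. Testing with $v_k-v$ shows that the convergence is strong in $W^{1,2}$. Thus $v$ is a H\"older continuous weak solution, and it is smooth away from the interface by \cite[Chapter 4]{LU}.

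Near the interface, flatten $\Sigma$ to $\{x_3=0\}$ and freeze the coefficients on each side. Solutions of the frozen homogeneous equation are smooth on each closed half ball, since their tangential derivatives are again solutions. When $v$ is compared with such a solution on a ball, the term $b$ contributes at most $C\operatorname{osc}v\int(1+|Dv|^2)$. Campanato's iteration, as in \cite[Chapter VI]{Giaquinta}, then shows that $\p_1v$, $\p_2v$ and $a^{3j}\p_jv+a^3$ are H\"older continuous. Now $v$ solves a linear diffraction problem with piecewise H\"older data \cite[Chapter 3, \S16]{LU}. Tangential differentiation and the equation show that $v$ is smooth up to $\Sigma$ from each side. By \eqref{eq-weak}, it is a solution. The proof on $U$ alone is the same, without the interface.
\end{proof}

\end{document}
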